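\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rational Weak Mixing and the Cartesian Square]{On Rational Weak Mixing and the Cartesian Square of Rank-One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weakly rationally ergodic transformation with ergodic Cartesian square is rationally weakly mixing. This gives a short, self-contained proof of the theorem of Dai, Garcia, P\u{a}durariu and Silva that certain Chac\'on-like transformations are rationally weakly mixing, and removes their condition on the column heights.
\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

\noindent
All transformations in this paper are invertible and measure-preserving, and act on $\sigma$-finite standard measure spaces $(X,\mathcal B,\mu)$. All sets are measurable. A transformation $T$ is {\bf ergodic} if each invariant set is null or has null complement, and {\bf conservative} if almost every point of each set returns to that set. The letter $T$ always denotes a conservative ergodic transformation. Its {\bf Cartesian square} is the transformation $T\times T$ of $(X\times X,\mu\times\mu)$.

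\medskip\noindent
For sets $A$ and $B$ of finite measure, and a set $F$ with $0<\mu(F)<\infty$, put
\[
\sigma_n(A,B)=\sum_{k=0}^{n-1}\mu(A\cap T^kB),\qquad
u_k(F)=\frac{\mu(F\cap T^kF)}{\mu(F)^2},\qquad
a_n(F)=\sum_{k=0}^{n-1}u_k(F).
\]
Since $T$ is conservative, $a_n(F)\to\infty$. Translating $A$ and $B$ only shifts the range of summation in $\sigma_n(A,B)$, so for fixed integers $i$ and $j$ we have
\begin{equation}\label{e:shift}
\sigma_n(T^iA,T^jB)=\sigma_n(A,B)+O(1)\qquad (n\to\infty).
\end{equation}

\medskip\noindent
The two properties we study are due to Aaronson \cite{Aa77,Aa13}. We call $T$ {\bf weakly rationally ergodic on $F$} if
\begin{equation}\label{e:wre}
\frac{\sigma_n(A,B)}{a_n(F)}\rightarrow\mu(A)\mu(B)
\end{equation}
whenever $A,B\subset F$, and {\bf rationally weakly mixing on $F$} if
\begin{equation}\label{e:rwm}
\frac{1}{a_n(F)}\sum_{k=0}^{n-1}\bigl|\mu(A\cap T^kB)-\mu(A)\mu(B)u_k(F)\bigr|\rightarrow0
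\end{equation}
whenever $A,B\subset F$. When $F$ is not mentioned, the property is meant to hold on some $F$.

\medskip\noindent
Dai, Garcia, P\u{a}durariu and Silva \cite[Theorem 6.1]{DGPS} proved that a family of infinite measure-preserving rank-one transformations of Chac\'on type is rationally weakly mixing. Their proof expresses the correlations of a level as counts of pairs of heights, sorts these pairs into classes, and controls the classes by multinomial and binomial estimates. It then passes from levels to arbitrary sets by means of their theorem on weak rational ergodicity \cite[Theorem 2.3]{DGPS} and an approximation lemma of Aaronson \cite[Lemma B]{Aa13}.

\medskip\noindent
We give a proof in which no correlation is computed and no separate approximation lemma is needed for \eqref{e:rwm}. In Section~\ref{S:raterg} we check that rank-one transformations with a bounded number of cuts are weakly rationally ergodic. This is known: it was proved in \cite{DGPS} under a growth hypothesis, and in \cite{AKW,BSSSW} in general. Section~\ref{S:square} contains the main point, which is that for any $T$ with ergodic Cartesian square, \eqref{e:wre} already implies \eqref{e:rwm}. We have not found this implication in the literature. In Section~\ref{S:examples} we verify that the Cartesian square is ergodic for a class of transformations containing those of \cite[Theorem 6.1]{DGPS}, and the theorem follows. Apart from basic measure theory, the proofs use only the Hahn--Banach theorem and the standard facts recalled next.

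\subsection{Rank-One Transformations (Basics)}

A {\bf rank-one} transformation is built from a sequence of {\bf columns} $C_m$. The column $C_m$ consists of disjoint intervals $J,TJ,\dots,T^{h_m-1}J$ of equal length, called its {\bf levels}, and $J$ is its {\bf base}. The only level of $C_0$ is the unit interval $I$. To form $C_{m+1}$, one cuts $C_m$ into $r_m\geq2$ subcolumns of equal width, numbered $0,\dots,r_m-1$, places $s_{m,i}\geq 0$ new levels ({\bf spacers}) on subcolumn $i$, and stacks the results in order, with subcolumn $0$ at the bottom. The space $X$ is the union of all levels, with Lebesgue measure. The transformation so defined is conservative and ergodic, and every set of finite measure can be approximated in measure by a union of levels of a single column (see e.g.\ \cite{Si08}).

\subsection{Rank-One Transformations (Notation)}

We say that $T$ has a {\bf bounded number of cuts} if $r=\sup_m r_m$ is finite. Put $N_m=r_0r_1\cdots r_{m-1}$, with $N_0=1$. The levels of $C_m$ have measure $1/N_m$, and $I$ is the union of $N_m$ of them. For a level $L$ of $C_m$, let $L_i$ be the part of $L$ in subcolumn $i$. By construction,
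\begin{equation}\label{e:stack}
T^{h_m+s_{m,i}}L_i=L_{i+1}\qquad(0\leq i<r_m-1).
\end{equation}

\section{Rational Ergodicity}\label{S:raterg}

\noindent
We include a proof of the following result of \cite{AKW,BSSSW}. The count of visits to $I$ is essentially that of Aaronson, Kosloff and Weiss \cite[Theorem 3]{AKW}, and the reduction to levels follows the plan of \cite[Section 2]{DGPS}.

\begin{theorem}\label{T:wre}
A rank-one transformation with a bounded number of cuts is weakly rationally ergodic on $I$.
\end{theorem}

\begin{proof}
Write $a_n=a_n(I)=\sigma_n(I,I)$. First let $A,B\subset I$ be unions of levels of a column $C_m$ with base $J$. They consist of $N_m\mu(A)$ and $N_m\mu(B)$ translates of $J$, so \eqref{e:shift} gives
\[
\sigma_n(A,B)=\mu(A)\mu(B)\,N_m^2\,\sigma_n(J,J)+O(1).
\]
The case $A=B=I$ reads $a_n=N_m^2\sigma_n(J,J)+O(1)$, and \eqref{e:wre} follows for these sets.

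\medskip\noindent
Next, given $n\geq1$, choose $m$ with $h_m\leq n<h_{m+1}$. Each point of $I$ visits every level of $C_m$ at some time $k$ with $|k|<h_m$, and so visits $I$ at least $N_m$ times with $|k|<n$. Integrating over $I$ gives
\[
N_m\leq\sum_{|k|<n}\mu(I\cap T^kI)\leq 2a_n.
\]
On the other hand, an orbit segment of length $n<h_{m+1}$ meets each level of $C_{m+1}$ at most once. It therefore meets $I$ at most $N_{m+1}\leq rN_m\leq 2ra_n$ times. Integrating this bound over any $D\subset I$, we see that $\sigma_n(D,I)$ and $\sigma_n(I,D)$ are both at most $2ra_n\mu(D)$. Hence, for all $A,A',B,B'\subset I$ and all $n$,
\[
\frac{|\sigma_n(A,B)-\sigma_n(A',B')|}{a_n}\leq 2r\bigl(\mu(A\triangle A')+\mu(B\triangle B')\bigr).
\]
Thus \eqref{e:wre} extends by approximation from unions of levels to all subsets of $I$.
\end{proof}

\section{Relation to Ergodicity of the Cartesian Square}\label{S:square}

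\noindent
In this section $T$ need not be rank-one. We regard $\mu(A\cap T^kB)$ as the integral of $1_{A\times B}$ over the graph of $T^{-k}$. Such integrals vanish on coboundaries of $T\times T$, and we combine this with the classical Hahn--Banach argument for the density of coboundaries, familiar from the mean ergodic theorem (see e.g.\ \cite[Chapter 2]{Kr85}).

\begin{theorem}\label{T:square}
If $T$ is weakly rationally ergodic on $F$ and $T\times T$ is ergodic, then $T$ is rationally weakly mixing on $F$.
\end{theorem}

\begin{proof}
Write $S=T\times T$ and $a_n=a_n(F)$. Let $\mathcal R$ be the ring of sets that are covered by finitely many translates $T^iF$. Each member of $\mathcal R$ is a finite disjoint union of translates of subsets of $F$, so by \eqref{e:shift} the limit \eqref{e:wre} holds for all $A,B\in\mathcal R$.

\medskip\noindent
Let $V$ be the real linear span of the functions $1_{A\times B}$ with $A,B\in\mathcal R$. If $f\in V$, then $f\circ S\in V$, and also $|f|\in V$, because $f$ can be written using disjoint rectangles. The translates of $F$ cover $X$ mod $\mu$, so $V$ is dense in $L^1(\mu\times\mu)$. Define linear functionals on $V$ by
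\[
c_k(f)=\int_X f(x,T^{-k}x)\,d\mu(x).
\]
Then $c_k(1_{A\times B})=\mu(A\cap T^kB)$. Applying \eqref{e:wre} to each rectangle in $|f|$, we get
\begin{equation}\label{e:bound}
\limsup_{n\to\infty}\frac1{a_n}\sum_{k=0}^{n-1}|c_k(f)|
\leq\lim_{n\to\infty}\frac1{a_n}\sum_{k=0}^{n-1}c_k(|f|)=\|f\|_1
\qquad(f\in V).
\end{equation}

\medskip\noindent
Since $T$ preserves $\mu$, every $c_k$ vanishes on the subspace
\[
W=\{g-g\circ S: g\in V\}\subset V.
\]
If $\varphi\in L^\infty(\mu\times\mu)$ annihilates $W$, then $\int g\,(\varphi-\varphi\circ S^{-1})\,d(\mu\times\mu)=0$ for all $g\in V$. So $\varphi$ is $S$-invariant, and hence constant. By the Hahn--Banach theorem, the $L^1$-closure of $W$ contains every integrable function with integral zero.

\medskip\noindent
Given $A,B\subset F$, one such function is
\[
f=1_{A\times B}-\frac{\mu(A)\mu(B)}{\mu(F)^2}\,1_{F\times F}\in V,
\]
and for it $c_k(f)=\mu(A\cap T^kB)-\mu(A)\mu(B)u_k(F)$. For every $w\in W$ we have $c_k(f)=c_k(f-w)$. By \eqref{e:bound}, the upper limit of the expression in \eqref{e:rwm} is therefore at most $\inf_{w\in W}\|f-w\|_1=0$.
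\end{proof}

\noindent
Ergodicity of $T\times T$ cannot be replaced here by the absence of nonconstant bounded eigenfunctions of $T$, as the examples of \cite[Corollary 3.3]{DGPS} and \cite{Aa12} show.

\section{Examples of Rational Weak Mixing}\label{S:examples}

\noindent
We say that a rank-one transformation has {\bf unit offsets} if, for infinitely many $m$, there are indices $i,j<r_m-1$ with $s_{m,j}=s_{m,i}+1$. Exploiting such an offset is Chac\'on's idea \cite{Ch69}. Adams, Friedman and Silva \cite{AFS} proved that all Cartesian powers of the infinite Chac\'on transformation are ergodic. The following lemma is in the same spirit, and its proof is a version for sets of the usual argument with weak limits of powers (compare \cite{PR}).

\begin{lemma}\label{L:erg}
If a rank-one transformation $T$ has a bounded number of cuts and unit offsets, then $T\times T$ is ergodic.
\end{lemma}

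\begin{proof}
Put $S=T\times T$ and $R=T\times\mathrm{id}$, and let $E$ be $S$-invariant. The set $G=E\setminus R^{-1}E$ is $S$-invariant and disjoint from $RG$. We claim that $G$ is null.

\medskip\noindent
Suppose it is not. Sets of finite measure in $X\times X$ are approximated by unions of squares $K\times L$, where $K$ and $L$ run over the levels of one column. So some such square satisfies
\[
(\mu\times\mu)\bigl((K\times L)\setminus G\bigr)<\frac{\mu(K)\mu(L)}{2r^2}.
\]
By averaging over subsquares, every later column also provides a square with this property. We may thus take $K$ and $L$ in a column $C_m$ for which $s_{m,j}=s_{m,i}+1$ with $i,j<r_m-1$. Since $r_m\leq r$, the set $G$ fills more than half of each of the $r_m^2$ subsquares $K_p\times L_q$. With $t=h_m+s_{m,i}$, \eqref{e:stack} gives
\[
RS^t(K_j\times L_i)=T^{t+1}K_j\times T^tL_i=K_{j+1}\times L_{i+1}.
\]
Hence $RS^tG=RG$ fills more than half of $K_{j+1}\times L_{i+1}$. So does $G$, which is impossible as the two sets are disjoint. This proves the claim.

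\medskip\noindent
Applying the claim to $E$ and to its complement shows that $E$ is invariant under $R=T\times\mathrm{id}$, and therefore also under $SR^{-1}=\mathrm{id}\times T$. By Fubini's theorem and the ergodicity of $T$, the function $1_E$ is constant almost everywhere.
\end{proof}

\begin{theorem}\label{T:main}
Every rank-one transformation with a bounded number of cuts and unit offsets is rationally weakly mixing on $I$. In particular, this holds whenever $r_m=3$, $s_{m,0}=0$ and $s_{m,1}=1$ for all $m$, whatever the numbers $s_{m,2}$ may be.
\end{theorem}

\begin{proof}
Theorem~\ref{T:wre} and Lemma~\ref{L:erg} supply the two hypotheses of Theorem~\ref{T:square}, with $F=I$.
\end{proof}

\noindent
For an integer $c\geq2$, the choice $s_{m,2}=(3^c-3)h_m-1$ gives $h_{m+1}=3^ch_m$, and Theorem~\ref{T:main} becomes \cite[Theorem 6.1]{DGPS}. These transformations preserve an infinite measure, since $C_m$ has measure $3^{(c-1)m}$. They are of positive type, meaning that $\mu(I\cap T^kI)$ does not tend to zero, since \eqref{e:stack} gives $\mu(I\cap T^{h_m}I)\geq1/3$. The choice $s_{m,2}=3h_m+1$ shows that the infinite Chac\'on transformation of \cite{AFS} is rationally weakly mixing as well.

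\end{document}
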